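\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[The excess in the Carleman--Huber estimate]{The excess in the Carleman--Huber estimate for positive harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The growth of a positive harmonic function with zero boundary values is bounded below in terms of the principal eigenvalues of the cross-sections of its domain. We determine, up to constant factors, by how much the logarithm of the function exceeds this bound. We assume a Carleson estimate, but no boundary regularity and no convergence to cylinders or cones. For Lipschitz domains in $\RR^d$, $d\ge3$, this gives necessary and sufficient conditions both for Ramachandran's logarithmic asymptotics and for an exact formula of Ahlfors--Warschawski type. For $C^{1,1}$ domains the excess is comparable to a Newtonian energy of the axial or radial component of the normal.
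\end{abstract}

\section{Introduction}

Let $u$ be positive and harmonic in an unbounded domain $\Omega\subset\RR^d$, $d\ge 3$, with zero boundary values. Writing points as $(t,Y)\in\RR\times\RR^{d-1}$, or as $r\omega$ with $|\omega|=1$, we measure the growth of $u$ by
\[
M(t)=\sup_Y u(t,Y)\qquad\text{or}\qquad \widetilde M(r)=\sup_\omega u(r\omega).
\]
Carleman's method bounds these functions from below. For spherical sections it gives Huber's inequality (see \cite{FH}),
\[
\widetilde M(r)\ge c\exp\int_{r_0}^{r/2}\frac{\alpha(s)}{s}\,ds,
\]
where $\alpha(s)$ is the characteristic constant of $\Omega\cap\{|x|=s\}$. For plane sections the corresponding integrand is $\mu(t)$, the square root of the first Dirichlet eigenvalue of the section. Ramachandran \cite{Ram} proved that
\begin{equation}\label{log}
\log M(t)\sim\int^t\mu(s)\,ds,\qquad \log\widetilde M(r)\sim\int^r\frac{\alpha(s)}s\,ds
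\end{equation}
when rescaled copies of $\Omega$ approach Lipschitz cylinders or Lipschitz cones, respectively. Our purpose is to find the size of the error in \eqref{log}, and to do so without assuming any such convergence.

In the plane the subject is classical. Ahlfors \cite{Ahl} bounded the conformal map of a strip from both sides, and Warschawski \cite{War} obtained its exact asymptotics under a square integrability condition on the slopes of the boundary. After work of Eke \cite{Eke}, Rodin and Warschawski \cite{RW} found a necessary and sufficient condition for strips bounded by two graphs. Their theorem is the model for ours.

In higher dimensions, domains of revolution were treated by Cranston and Li \cite{CL} and DeBlassie \cite{DeB}, and harmonic measure in paraboloids by Ba\~nuelos and Carroll \cite{BC}. Asymptotic formulas near irregular boundary points go back to Verzhbinskii and Maz'ya \cite{VM}. Kozlov and Maz'ya \cite{KM} treated Lipschitz perturbations of a half-space, and Kriventsov and Li \cite{KL} domains that approach a fixed cone at a power rate. These asymptotic formulas are proved under sufficient conditions on the domain. We are not aware of an earlier characterization, or of a two-sided estimate of the error, for $d\ge3$.

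Suppose that the section at $t$ has size about $a(t)$. We introduce a number $\delta(t)\ge0$, determined by the piece of $\Omega$ of length $6a(t)$ around that section, which vanishes when the piece is cylindrical. Theorem \ref{main} states that
\[
\log M(t)+\frac{d-2}{2}\log a(t)-\int_{t_0}^t\mu(s)\,ds\ \approx\ \int_{t_0}^t\frac{\delta(s)}{a(s)}\,ds .
\]
Here $f\approx g$ means $cg-C\le f\le Cg+C$ with positive constants $c$ and $C$.

For Lipschitz domains we draw two conclusions in Theorem \ref{lip}. First, the hypothesis of \cite{Ram}, relaxed to allow an exceptional set of density zero, is necessary and sufficient for \eqref{log}. Second, the formula
\[
M(t)\sim A\,\frac{\max\phi_t}{\sqrt{\mu(t)}}\exp\int_{t_0}^t\mu(s)\,ds,
\]
where $\phi_t$ is the normalized first eigenfunction of the section, holds if and only if $\int^\infty\delta/a<\infty$. A direct analogue of Warschawski's condition is sufficient for this.

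Theorem \ref{explicit} replaces $\delta$ by explicit quantities. The result is simplest for spherical sections (Theorem \ref{cone}). If the boundary is uniformly $C^{1,1}$ at the natural scale, with unit normal $\nu$, then
\begin{equation}\label{coulomb}
\log\widetilde M(R)-\int_{r_0}^R\frac{\alpha(s)}s\,ds\ \approx
\iint\frac{(x\cdot\nu(x))\,(y\cdot\nu(y))}{(|x||y|)^{1+d/2}\,|x-y|^{d-2}}\,dS(x)\,dS(y),
\end{equation}
where $x$ and $y$ range over $\partial\Omega\cap\{r_0<|x|<R\}$. We prove this purely geometric form only for $C^{1,1}$ boundaries. For Lipschitz boundaries our explicit criterion involves the eigenfunctions of the sections.

The method is as follows. Keeping all terms in Carleman's computation, as is done for the Alt--Caffarelli--Friedman formula \cite{ACF,AKN}, shows that the excess is comparable to an integral $F$ of squares formed from $u$. We then compute the excess a second time, by pairing $u$ with a function glued together from the minimizers that define $\delta$. This leads to a Riccati equation, which we treat in the spirit of \cite{HW}. The outcome is $F\le C(1+\EE+\sqrt{\EE F})$, where $\EE=\int\delta/a$, and therefore $F\le C(1+\EE)$. Positivity of $u$ takes the place of a spectral gap, which the sections need not have.

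\section{Cylinder-like Domains}

\subsection{Notation and definitions}

In this section $\Omega\cap\{x_1<t\}$ is assumed bounded for every $t$. Put $S_t=\{Y:(t,Y)\in\Omega\}$, and let $\Omega_I=\Omega\cap(I\times\RR^{d-1})$ for an interval $I$. Functions are extended by zero outside their domains. We write $v(t)=v(t,\cdot)$ and $\dot v=\partial_tv$. The symbols $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(\RR^{d-1})$.

For a bounded open set $S$, let $\lambda(S)\le\lambda_2(S)$ be its first two Dirichlet eigenvalues. Let $\phi_S\ge0$ be the first eigenfunction, with $\|\phi_S\|=1$. If the eigenvalue is multiple, we take the normalized projection of $1$ on the eigenspace. Set $\mu(t)=\lambda(S_t)^{1/2}$, $\phi_t=\phi_{S_t}$ and
\[
q_t(f,g)=\ip{\nabla_Yf}{\nabla_Yg}-\mu(t)^2\ip fg,\qquad q_t(f)=q_t(f,f).
\]
The form $q_t$ is nonnegative on $H^1_0(S_t)$.

Let $\HH(I)$ be the closure in $H^1(I\times\RR^{d-1})$ of the restrictions of functions in $C_c^\infty(\Omega)$. If $v\in\HH(I)$, then $t\mapsto v(t)$ is continuous in $L^2$, and $v(t)\in H^1_0(S_t)$ for almost every $t$. A \emph{path} is a function $w\in\HH(I)$ with $w\ge0$ and $\|w(t)\|\equiv1$. Zero boundary values for $u$ mean that $u\in\HH(I)$ for all bounded $I$. This holds when $u$ tends to zero at each boundary point.

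Fix a positive function $a$ with Lipschitz constant at most $1/10$, and write
\[
I_t^k=(t-ka(t),\,t+ka(t)),\qquad d\tau=\frac{dt}{a(t)},\qquad \tau(t)=\int_{t_0}^td\tau .
\]

\begin{definition}
$\Omega$ is a \emph{tube} if there is $K\ge2$ such that, for all large $t$, some point $z_t=(t,Y_t)$ has the following properties.
\begin{enumerate}
\item[(T1)] $B(z_t,a(t)/K)\subset\Omega$ and $\Omega_{I_t^1}\subset B(z_t,Ka(t))$.
\item[(T2)] If $V\in\HH(I^1_t)$ is nonnegative and harmonic in $\Omega_{I^1_t}$, then $V(t)\le KV(z_t)$ on $S_t$.
\end{enumerate}
\end{definition}

\begin{definition}
$\Omega$ is a \emph{Lipschitz tube} if $a'\to0$ and, for all large $t$, it satisfies \emph{(T1)} and the following conditions.
\begin{enumerate}
\item[(L1)] For $x\in\partial\Omega$ with $x_1=t$, the set $\Omega\cap B(x,a(t)/K)$ is, in suitable orthonormal coordinates, the part of the ball above the graph of a $K$-Lipschitz function.
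\item[(L2)] $\{t\}\times S_t$ lies in one component of $\Omega_{I_t^{1/2}}$.
\end{enumerate}
It is a \emph{$C^{1,1}$ tube} if the functions in \emph{(L1)} have $K/a(t)$-Lipschitz gradients.
\end{definition}

In a Lipschitz tube, a point $x\in\{t\}\times S_t$ is joined to $z_t$ in $\Omega_{I^1_t}$ by a Harnack chain controlled by $\operatorname{dist}(x,\partial\Omega)/a(t)$. The local Carleson estimate \cite{Ken} then gives (T2) with a larger $K$. So a Lipschitz tube is a tube.

The notation $f\asymp g$ means $cg\le f\le Cg$. The number $t_0$ is taken so large that the conditions above hold on all intervals that occur. By (T1), $\mu\asymp1/a$. If $f\ge0$ and the integrals $\int_{I_t^1}f\,d\tau$ are bounded, Fubini's theorem gives
\begin{equation}\label{fub}
\int_{t_0}^T\Big(\int_{I^k_t}f\,d\tau\Big)d\tau(t)\approx\int_{t_0}^Tf\,d\tau .
\end{equation}
This holds for $1\le k\le6$, and for any fixed $k\ge1$ when $a'\to0$.

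\begin{definition}
For a tube $\Omega$, put
\[
\delta(t)=a(t)^2\min\Big\{\int|\nabla v|^2-\Big(\int\mu v^2\Big)^2:\ v\in\HH(I_t^3),\ \int v^2=1\Big\},
\]
the integrals being over $\Omega_{I^3_t}$, and put $\EE(t)=\int_{t_0}^t\delta\,d\tau$.
\end{definition}

The minimum exists by Rellich's theorem, and a test function supported in the ball of (T1) gives $\delta\le C$. For $m\in\RR$ define the nonnegative form
\[
Q_{I,m}(v)=\int_I\Big(\|\dot v\|^2+q_s(v)+(\mu(s)-m)^2\|v\|^2\Big)ds .
\]
Then $\delta(t)$ is the minimum of $a(t)^2Q_{I^3_t,m}(v)$ over the same $v$ and over all $m$. The best $m$ is $\int\mu v^2\asymp1/a(t)$. When $\mu$ is constant, $\delta/a^2$ is the local Hardy constant used for twisted waveguides in \cite{EKK,Kre}.

For Lipschitz tubes we need three more quantities. Let $D^r$ be the open $r$-neighborhood of a set $D\subset\RR^{d-1}$, and let $D^{-r}$ consist of the points at distance more than $r$ from its complement. Fix $K'$, sufficiently large in terms of $d$ and $K$. Let $\LL$ be the class of domains $D\subset\RR^{d-1}$ of diameter at most $K'$ that satisfy the graph condition (L1) with radius $1/K'$ and constant $K'$. The \emph{distance from a cylinder}, $\sigma(t)$, is the infimum of those $r$ for which some $D\in\LL$ satisfies
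\begin{equation}\label{sand}
D^{-r}\subset S_s/a(t)\subset D^r\qquad\text{for all }s\in I^4_t .
\end{equation}

By working \emph{at unit scale} we mean translating and dilating so that $z_t=0$ and $a(t)=1$. At unit scale, expand $\phi_s=\sum_{j\ge0}\Phi_j\cos(\pi j(s+4)/8)$ on $|s|<4$. With a hat denoting the Fourier transform in $Y$, set
\[
\gamma(t)^2=\sum_{j\ge1}\int\min(j^2,1+|\xi|^2)\,|\widehat\Phi_j(\xi)|^2d\xi+\int_{-4}^4\!\int_{-4}^4(\mu(s)-\mu(s'))^2ds\,ds'.
\]
Finally, let $\chi_t(x)=(1-|x_1-t|/a(t))^+$, let $\nu_1$ be the first component of the outer unit normal, and set
\[
\beta(t)^2=a(t)^{-d}\int_{\partial\Omega}\int_{\partial\Omega}\frac{\chi_t(x)\nu_1(x)\,\chi_t(y)\nu_1(y)}{|x-y|^{d-2}}\,dS(x)\,dS(y).
\]

\subsection{Theorems for cylinder-like domains}

\begin{theorem}\label{main}
Let $u$ be a positive harmonic function with zero boundary values in a tube $\Omega$. Then, for $t\ge t_0$,
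\[
\log\frac{M(t)}{M(t_0)}+\frac{d-2}2\log\frac{a(t)}{a(t_0)}-\int_{t_0}^t\mu(s)\,ds\ \approx\ \EE(t),
\]
with constants depending only on $d$ and $K$.
\end{theorem}

\begin{proof}
\textbf{Step I: Carleman's identity.} Put
\[
h(t)=\|u(t)\|,\qquad U=u/h,\qquad N=h'/h,\qquad W=hh'=\ip u{\dot u}.
\]
Let $B_t\subset\RR^{d-1}$ be the ball with center $Y_t$ and radius $a(t)/(2K)$. By (T2) and Harnack's inequality, $u(t)\asymp M(t)$ on $B_t$, and $M(s)\asymp M(t)$ for $|s-t|\le a(t)/(4K)$. Hence
\begin{equation}\label{hM}
h(t)\asymp a(t)^{(d-1)/2}M(t),\qquad h(s)\asymp h(t)\quad(s\in I_t^6).
\end{equation}

Let $w\in\HH(I)$ and test $\Delta u=0$ against $\zeta(t)w$, with $\zeta\in C_c^\infty(I)$. We find that $\ip{\dot u}w$ agrees almost everywhere with an absolutely continuous function, and that
\begin{equation}\label{weak}
\ip{\dot u}{w}'=\ip{\dot u}{\dot w}+q_t(u,w)+\mu^2\ip uw .
\end{equation}
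In particular, $W(t)$ is the Dirichlet integral of $u$ over $\Omega\cap\{x_1<t\}$. It is positive and increasing, and $W'\ge\mu^2h^2$. Integrating the last inequality over $(t-a(t),t)$ gives $W\ge ch^2/a$. Integrating $(h^2)'=2W$ over $(t,t+a(t))$ gives $W\le Ch^2/a$. Thus
\begin{equation}\label{NW}
N\asymp1/a,\qquad W\asymp a^{d-2}M^2 .
\end{equation}

Define $\eps\ge0$ and $F$ by
\[
\frac{\eps^2}{a^2}=\frac{\|\dot u-\mu u\|^2+q_t(u)}{h^2}=\|\dot U\|^2+q_t(U)+(N-\mu)^2,\qquad F(t)=\int_{t_0}^t\eps^2d\tau .
\]
Then \eqref{weak} with $w=u$ reads $W'=2\mu W+h^2\eps^2/a^2$. Consequently $\int_{I^6_t}\eps^2d\tau\le C$, and
\begin{equation}\label{carl}
\log\frac{W(t)}{W(t_0)}-2\int_{t_0}^t\mu=\int_{t_0}^t\frac{\eps^2}{aN}\,d\tau\asymp F(t).
\end{equation}
In view of \eqref{NW}, it remains to prove that $F\approx\EE$.

\smallskip
\textbf{Step II: the bound $\EE\le CF+C$.} From $N=W/h^2$ we get $N'=\eps^2/a^2+2N(\mu-N)$, and we know that $|N-\mu|\le\eps/a$. So for $I=I^k_t$ with $1\le k\le 6$,
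\begin{equation}\label{QU}
a(t)^2\sup_I|N-N(t)|^2+a(t)\,Q_{I,N(t)}(U)\le C\int_I\eps^2d\tau .
\end{equation}
Using $U$ as a test function gives $\delta(t)\le C\int_{I^3_t}\eps^2d\tau$. Now apply \eqref{fub}.

\smallskip
\textbf{Step III: approximate minimizers are close to each other.} This is the content of the next two lemmas.

\begin{lemma}\label{A}
Suppose that $a(s)=1$, $I=I^1_s$ and $m\asymp1$. If $f\in\HH(I)$ is nonnegative, and $E\subset B_s$ has $|E|\ge|B_s|/2$, then
\[
\|f(s)\|\le C\,Q_{I,m}(f)^{1/2}+C\int_Ef(s,Y)\,dY .
\]
\end{lemma}

\begin{proof}
Take $s=0$ and write $Q=Q_{I,m}(f)$. For $\zeta\in C_c^\infty(\Omega_I)$, an integration by parts in $t$ gives
\[
\int\nabla(e^{mt}f)\cdot\nabla\zeta=\int_Ie^{mt}\Big(\ip{\dot f}{\dot\zeta-m\zeta}+q_t(f,\zeta)+(\mu^2-m^2)\ip f\zeta\Big)dt .
\]
By the Cauchy--Schwarz inequality for $q_t$, this is at most $CQ^{1/2}\|\zeta\|_{H^1}$ in absolute value. Let $V$ be harmonic in $\Omega_I$ with $V-e^{mt}f\in H^1_0(\Omega_I)$. Then $V\ge0$, $V\in\HH(I)$ and $\|V-e^{mt}f\|_{H^1}\le CQ^{1/2}$. Taking traces, we get $\|V(0)-f(0)\|\le CQ^{1/2}$. By (T2) and Harnack's inequality,
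\[
\|V(0)\|\le CV(z_0)\le C\int_EV(0,Y)\,dY .
\]
These two estimates prove the lemma.
\end{proof}

Call a path $w$ \emph{spread at $s$} if $w(s)\ge c_0a(s)^{-(d-1)/2}$ on at least half of $B_s$. We fix $c_0>0$ so small that two things hold. First, $U(s)$ obeys this bound on all of $B_s$. Second, $w$ is spread at $s$ whenever $a(s)Q_{I^1_s,m}(w)$ is small enough for some $m\asymp1/a(s)$. The second requirement can be met by Lemma \ref{A}. If $w$ is spread at $s$, then $\ip{w(s)}{U(s)}\ge c$.

\begin{lemma}\label{B}
Let $w,w^*$ be paths on $I=I^1_s$, with $w$ spread at $s$. Let $m\asymp1/a(s)$ and $m^*\in\RR$. Then
\[
\|w(s)-w^*(s)\|^2+a(s)^2(m-m^*)^2\le Ca(s)\big(Q_{I,m}(w)+Q_{I,m^*}(w^*)\big).
\]
\end{lemma}

\begin{proof}
Assume $a(s)=1$, and call the sum in the last parentheses $Q$. Integrating $(m-m^*)^2\le2(\mu-m)^2+2(\mu-m^*)^2$ over $I$ gives $(m-m^*)^2\le Q$. So $f=w-w^*$ satisfies
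\[
Q_{I,m}(f^+)+Q_{I,m}(f^-)=Q_{I,m}(f)\le CQ .
\]
At level $s$, one of the functions $f^\pm$ vanishes on at least half of $B_s$. Call it $f_1$, and call the other $f_2$. Lemma \ref{A} gives $\|f_1(s)\|\le CQ^{1/2}$.

The function $g=w(s)+w^*(s)$ is orthogonal to $f(s)$, so $\ip{f_2(s)}g=\ip{f_1(s)}g\le CQ^{1/2}$. Also $g\ge0$, and $g\ge c_0$ on a set $E\subset B_s$ with $|E|\ge|B_s|/2$. Hence $\int_Ef_2(s)\le CQ^{1/2}$, and Lemma \ref{A} gives $\|f_2(s)\|\le CQ^{1/2}$.
\end{proof}

\textbf{Step IV: a global path.} For $k\ge1$ choose $t_k$ with $k/2\le\tau(t_k)\le k/2+1/4$, such that $\delta_k=\delta(t_k)$ is at most the $d\tau$-average of $\delta$ over that range. Then $t_{k+1}-t_k\asymp a(t_k)$, and $[t_k,t_{k+1}]\subset I^1_{t_k}\cap I^1_{t_{k+1}}$. Moreover $I^1_s\subset I^3_{t_k}$ for $s\in I^1_{t_k}$.

We claim that there are a path $w_k$ on $I^3_{t_k}$, spread at each $s\in I^1_{t_k}$, and a number $m_k\asymp1/a(t_k)$, with
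\begin{equation}\label{wk}
a(t_k)\,Q_{I^3_{t_k},m_k}(w_k)\le C\delta_k .
\end{equation}
Let $\delta_*>0$ be a small constant. If $\delta_k>\delta_*$, take $w_k=U$ and $m_k=N(t_k)$, and use \eqref{QU}. If $\delta_k\le\delta_*$, let $(v,m_k)$ be a minimizing pair for $\delta_k$. Replacing $v$ by $|v|$, we may assume $v\ge0$. At unit scale $\int\|v\|^2=1$ and $\int\|\dot v\|^2\le\delta_*$, so $\|v(s)\|\asymp1$ throughout the interval. Hence $w_k=v/\|v\|$ satisfies \eqref{wk}, and it is spread if $\delta_*$ is small. This proves the claim.

On $[t_k,t_{k+1}]$ let $\chi$ increase linearly from $0$ to $1$, and put
\[
\tilde w=(1-\chi)w_k+\chi w_{k+1},\qquad w=\tilde w/\|\tilde w\|,\qquad m=(1-\chi)m_k+\chi m_{k+1}.
\]
Since the $w_k$ are nonnegative, $1/2\le\|\tilde w\|\le1$. Thus $w$ is a path on $[t_1,\infty)$, with $\ip Uw\ge c$, and $m\asymp1/a$. Define
\[
\eta^2=a^2\big(\|\dot w\|^2+q_t(w)+(\mu-m)^2+a^2\dot m^2\big),\qquad\theta=\|w-U\| .
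\]
For $s\in[t_k,t_{k+1}]$, Lemma \ref{B}, \eqref{wk} and \eqref{QU} give
\begin{gather*}
\|w_k(s)-w_{k+1}(s)\|^2+a(s)^2(m_k-m_{k+1})^2\le C(\delta_k+\delta_{k+1}),\\
\theta(s)^2\le C(\delta_k+\delta_{k+1})+C\int_{I^1_s}\eps^2d\tau .
\end{gather*}
The first line controls the terms of $\dot{\tilde w}$ and $\dot m$ that contain $\dot\chi$. The other terms of $\eta^2$ are controlled by \eqref{wk} and the convexity of $q_t$. Summing over $k$, we obtain
\begin{equation}\label{eta}
\int_{t_1}^T\eta^2d\tau\le C(\EE(T)+1),\qquad\int_{t_1}^T\theta^2d\tau\le C(\EE(T)+F(T)+1).
\end{equation}

\smallskip
\textbf{Step V: the bound $F\le C\EE+C$.} Let $p=\ip uw$, so that $p\asymp h$, and let $n=\ip{\dot u}w/p$. By \eqref{weak},
\[
\frac{\dot p}p=n+\frac{\ip u{\dot w}}p,\qquad\dot n=\mu^2-n^2+R,\qquad R=\frac{\ip{\dot u-nu}{\dot w}+q_t(u,w)}p .
\]
We have $|n-\mu|=|\ip{\dot u-\mu u}w|/p\le C\eps/a$, and hence $\|\dot u-nu\|\le Ch\eps/a$. It follows that $|R|\le C\eps\eta/a^2$. Since $\ip w{\dot w}=0$, we also have $|\ip u{\dot w}|=h|\ip{U-w}{\dot w}|\le h\theta\eta/a$.

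Now consider
\[
G=\log p+\frac12\log m+\frac n{2m}-\int_{t_0}^t\mu .
\]
The terms of first order cancel in its derivative:
\[
\dot G=\frac{\ip u{\dot w}}p+\frac{(\mu-m)^2+R}{2m}-\frac{(n-m)^2}{2m}-\frac{(n-m)\dot m}{2m^2}.
\]
The last two terms together are at most $\dot m^2/(8m^3)$. Therefore
\begin{equation}\label{G}
\dot G\le\frac Ca\,(\eta^2+\eta\eps+\eta\theta).
\end{equation}

Every interval $(t,t+a(t))$ contains a set of positive measure on which $\eps\le C$. At almost all points of that set $|n|\le Cm$, so that $G=\frac12\log W-\int_{t_0}^t\mu+O(1)$. Integrate \eqref{G} from such a point near $t_1$ to such a point near $T$. By \eqref{carl}, \eqref{eta} and the Cauchy--Schwarz inequality,
\[
F(T)\le C(\EE(T)+1)+C\big(\EE(T)+1\big)^{1/2}\big(\EE(T)+F(T)+1\big)^{1/2}.
\]
Since $F(T)$ is finite, $F(T)\le C(\EE(T)+1)$. The theorem is proved.
\end{proof}

In the rest of this section constants may depend on $\Omega$. We keep the notation of the preceding proof.

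\begin{theorem}\label{lip}
Let $u$ be a positive harmonic function with zero boundary values in a Lipschitz tube.
\begin{enumerate}
\item[(a)] $\delta\le C\sigma$.
\item[(b)] $\log M(t)\sim\int_{t_0}^t\mu$ if and only if $\sigma(t)\to0$ as $t\to\infty$ outside a set $Z$ with $\int_{Z\cap[t_0,t]}d\tau=o(\tau(t))$.
\item[(c)] Put $P(t)=\mu(t)^{-1/2}\exp\int_{t_0}^t\mu$. If $\EE(\infty)<\infty$, there is $A\in(0,\infty)$ such that, uniformly in $Y$,
\begin{equation}\label{exact}
u(t,Y)=A\,P(t)\big(\phi_t(Y)+o(\max\phi_t)\big).
\end{equation}
If $\EE(\infty)=\infty$, then $M(t)/(P(t)\max\phi_t)\to\infty$.
\item[(d)] Suppose that $S_t/a(t)\in\LL$ for large $t$, and that the Hausdorff distance between $S_s$ and $S_t$ is at most $\int_s^tg$ for $s<t$. Then $\EE(t)\le C+C\int_{t_0}^tg^2d\tau$. In particular, \eqref{exact} holds if $\int^\infty g^2/a<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
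We need two lemmas. The first is a form of the domain perturbation estimates of Savar\'e and Schimperna \cite{SS}.

\begin{lemma}\label{pert}
There is $r_*>0$ with the following property. If $D\in\LL$, $r\le r_*$, and $S$ is open with $D^{-r}\subset S\subset D^r$, then
\[
|\lambda(S)-\lambda(D)|+\|\phi_S-\phi_D\|\le Cr,\qquad\lambda_2(S)-\lambda(S)\ge c .
\]
Moreover, $\sup|\phi_S-\phi_D|\to0$ as $r\to0$, uniformly in $D$ and $S$.
\end{lemma}

\begin{proof}
Gluing the vertical directions of the boundary charts gives a vector field $X$, bounded in $C^1$, such that $B(Y+sX(Y),cs)\subset D$ for $Y\in\overline D$ and $0<s<c$. For a suitable $C$, the diffeomorphism $\Psi=\mathrm{id}+CrX$ then maps $S$ into $D$ and $D$ into $S$. The Green operator of $S$ satisfies
\[
\ip{G_Sf}f=\max_{\psi\in H^1_0(S)}\big(2\ip f\psi-\|\nabla\psi\|^2\big).
\]
Replacing $\psi$ by $\psi\circ\Psi^{-1}$ changes $\|\nabla\psi\|^2$ by a factor $1+O(r)$, and moves $\psi$ by at most $Cr\|\nabla\psi\|$ in $L^2$. Doing this in both directions gives $\|G_S-G_D\|\le Cr$ in operator norm.

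Up to translations, every sequence in $\LL$ has a subsequence converging to a connected Lipschitz domain. Hence $\lambda_2-\lambda\ge c$ on $\LL$. The displayed estimates now follow from perturbation theory for a simple eigenvalue.

The functions $\phi_D$ are equicontinuous, and $\Delta\phi_S\ge-C$ on $\RR^{d-1}$. The sub-mean value inequality on small balls therefore gives $\phi_S\le\phi_D+o(1)$. The reverse inequality is trivial near $\partial D$, and elsewhere it follows from interior estimates.
\end{proof}

The second lemma uses the rescaling argument of \cite{Ram}, but deduces the shape of the domain from the behavior of $u$. Put
\[
e(t)^2=\min_m\frac{a(t)}{h(t)^2}\int_{I^6_t}\|\dot u-mu\|^2ds .
\]
The minimizer $m_t$ is a weighted average of $N$ over $I^6_t$. By \eqref{QU},
\begin{equation}\label{e}
e(t)^2+a(t)^2|m_t-N(t)|^2\le C\int_{I^6_t}\eps^2d\tau .
\end{equation}

\begin{lemma}\label{comp}
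Suppose that $e(t)\to0$ along a sequence $t\to\infty$. Pass to unit scale and normalize $u$ by $h(0)=1$. Along a subsequence, \eqref{sand} holds with a fixed $D\in\LL$ and with $r\to0$. Furthermore, $m_t\to m=\lambda(D)^{1/2}$ and $u\to e^{ms}\phi_D(Y)$ uniformly for $|s|\le4$.
\end{lemma}

\begin{proof}
By (T1) and (L1), along a subsequence the slabs $|s|<6$ converge, together with their boundaries, to a bounded Lipschitz open set $\Gamma$. By \eqref{hM} and the boundary H\"older estimate \cite{Ken}, we may assume that $u$ converges locally uniformly to a function $V$, and that $m_t\to m>0$. The function $V$ is harmonic in $\Gamma$ and zero outside it. The Harnack chains show that $V>0$ in $\Gamma$.

Since $e\to0$, we have $\dot V=mV$, that is, $V=e^{ms}\psi(Y)$. Therefore $\Gamma=\{V>0\}$ is the cylinder over $D=\{\psi>0\}$. The set $D$ inherits a uniform cone condition from $\Gamma$, and the same chains show that it is connected. So $D\in\LL$. Finally, $\psi$ is a positive eigenfunction of $D$ with norm one and eigenvalue $m^2$.
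\end{proof}

We now prove the four assertions.

(a) Suppose that \eqref{sand} holds with $r\le r_*$, and work at unit scale. Take $v(s)=\phi_{D^{-r}}$ and $m=\lambda(D)^{1/2}$. By Lemma \ref{pert}, $q_s(v)=\lambda(D^{-r})-\lambda(S_s)\le Cr$ and $|\mu-m|\le Cr$. So $\delta\le Cr$. If $\sigma\ge r_*$, use $\delta\le C$.

(b) We have $\int_{t_0}^t\mu\asymp\tau(t)$, and $\log a=o(\tau)$ because $a'\to0$. By Theorem \ref{main}, the asymptotic formula is equivalent to $\EE=o(\tau)$. The condition on $\sigma$ implies this by (a). Conversely, if $\EE=o(\tau)$, then $F=o(\tau)$, and $\int_{t_0}^te^2d\tau=o(\tau)$ by \eqref{e} and \eqref{fub}. Hence $e\to0$ outside a set of density zero. Outside the same set $\sigma\to0$, by Lemma \ref{comp}.

(c) If $\EE(\infty)<\infty$, then $F(\infty)<\infty$. By \eqref{carl}, $W(t)\sim A^2\exp(2\int_{t_0}^t\mu)$ with $0<A<\infty$. The right side of \eqref{e} tends to zero, so Lemma \ref{comp} applies to every sequence. Together with Lemma \ref{pert}, it gives $N/\mu\to1$ and $U(t)=\phi_t+o(\max\phi_t)$. Since $u=(W/N)^{1/2}U$, we obtain \eqref{exact}. The second assertion follows from Theorem \ref{main}, because $\max\phi_t\asymp a^{-(d-1)/2}$.

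(d) If two members $D,D_1$ of $\LL$ are at a small Hausdorff distance $r$, the exterior cone condition gives $D^{-Cr}\subset D_1\subset D^{Cr}$. At unit scale, Lemma \ref{pert} shows that $\phi_s$ and $\mu(s)$ are absolutely continuous in $s$, with $\|\dot\phi_s\|+|\dot\mu|\le Cg$. Thus $v(s)=\phi_s$ is in $H^1$ and vanishes outside $\Omega$. As the boundary is Lipschitz, $v\in\HH(I^3_t)$. Since $q_s(v)=0$, we get $\delta(t)\le C\int_{I^3_t}g^2d\tau$. Integrate this, and use $\delta\le C$ near the endpoints.
\end{proof}

\begin{theorem}\label{explicit}
In a Lipschitz tube, $\EE(t)\approx\int_{t_0}^t\gamma^2d\tau$. In a $C^{1,1}$ tube, $\EE(t)\approx\int_{t_0}^t\beta^2d\tau$.
\end{theorem}

\begin{proof}
Let $u$ be a positive harmonic function with zero boundary values; a Martin function at infinity will do. We know that $\EE\approx F$. We work at unit scale, with $h(0)=1$ and $t$ large. By Lemmas \ref{pert} and \ref{comp}, there is $e_*>0$ such that $e(t)\le e_*$ implies
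\begin{equation}\label{gap}
\lambda_2(S_s)-\lambda(S_s)\ge c,\qquad\ip{u(s)}{\phi_s}\ge c\qquad(|s|<4).
\end{equation}

\smallskip
\textbf{Step I: the Lipschitz case.} Minimizing separately over each Fourier coefficient shows that the sum in the definition of $\gamma^2$ is comparable to
\[
\min_f\int_{-4}^4\big(\|\dot f\|^2+\|f(s)-\phi_s\|_{H^1}^2\big)ds,\qquad f\in H^1((-4,4)\times\RR^{d-1}).
\]
The choice $f=0$ gives $\gamma\le C$. If $e(t)\le e_*$, take $f=U$. Then \eqref{gap} gives $\|U(s)-\phi_s\|^2_{H^1}\le Cq_s(U)$. By \eqref{QU} and \eqref{e}, we conclude that $\gamma(t)^2\le C\int_{I^6_t}\eps^2d\tau$ whether or not $e(t)\le e_*$.

Conversely, let $f$ be the minimizer. Outside $\Omega$ its $H^1$ norm is at most $C\gamma$, because $\phi_s$ and $\nabla_Y\phi_s$ vanish almost everywhere there. Reflection across the graphs in (L1) extends this part of $f$ to a function $f^*$ on $|s|<7/2$, with $H^1$ norm at most $C\gamma$. Then $v=f-f^*$ belongs to $\HH((-3,3))$, and
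\[
q_s(v)=q_s(v-\phi_s)\le\|v(s)-\phi_s\|_{H^1}^2 .
\]
If $\gamma$ is small, then $\|v(s)\|\asymp1$. Taking for $m$ the mean of $\mu$, we get $\delta\le C\gamma^2$. This inequality is trivial if $\gamma$ is not small. By \eqref{fub}, the first assertion follows.

\smallskip
Now let $\Omega$ be a $C^{1,1}$ tube, and put $\rho=\min(1,\operatorname{dist}(\cdot,\partial\Omega))$. We use the following consequences of the local $W^{2,p}$ estimates and Hopf's lemma \cite{GT}. Suppose that $V$ is harmonic in a slab and vanishes on $\partial\Omega$. On any smaller slab, its $W^{2,p}$ norms ($p<\infty$) and $\sup|V|/\rho$ are bounded by a constant times its $L^2$ norm. If $V\ge0$, then $V(s)\asymp\rho V(z_s)$ there.

In particular, $\nabla u$ is bounded in $W^{1,p}$ and in $C^{3/4}$, and $|\partial_\nu u|\asymp1$, for $|s|\le5$. The function $\Theta=\dot u-m_tu$ is harmonic, has $L^2$ norm $e(t)$ on $\Omega_{(-6,6)}$, and equals $\nu_1\partial_\nu u$ on $\partial\Omega$. Finally, $\beta^2$ is the Newtonian energy of a measure with bounded support, so
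\begin{equation}\label{dual}
\beta(t)\asymp\sup\Big\{\int_{\partial\Omega}\zeta\chi_t\nu_1\,dS:\ \|\zeta\|_{H^1(\Omega)}\le1\Big\}.
\end{equation}

\smallskip
\textbf{Step II: $\beta\le Ce$.} Let $\|\zeta\|_{H^1(\Omega)}\le1$. Multiplication by a $C^{3/4}$ function is bounded on $H^{1/2}(\partial\Omega)$. So $\zeta\chi_t/\partial_\nu u$ has bounded $H^{1/2}$ norm. By the trace theorem for $C^{1,1}$ domains \cite[Theorem 1.5.1.2]{Gri}, this function is the normal derivative of some $\psi\in H^2\cap H^1_0(\Omega)$, supported in $|s|<2$, with $\|\psi\|_{H^2}\le C$. Green's formula gives
\[
\int_{\partial\Omega}\zeta\chi_t\nu_1\,dS=\int_{\partial\Omega}\Theta\,\partial_\nu\psi\,dS=\int_\Omega\Theta\,\Delta\psi\le Ce(t).
\]

\smallskip
\textbf{Step III: $\int_{I^1_t}\eps^2d\tau\le Ce(t)^2$.} We may assume that $e(t)$ is small, so that \eqref{gap} holds. Since $\Theta$ is bounded in $C^{3/4}$, it is uniformly small for $|s|\le4$, and so $|\nu_1|\le1/2$ there. For $|s|<1$ the sections are therefore uniformly Lipschitz, and $\rho(s,Y)\ge c\min(1,\operatorname{dist}(Y,\partial S_s))$. Hardy's inequality gives $\|f/\rho\|\le C\|f\|_{H^1}$ for $f\in H^1_0(S_s)$.

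Put $k(s)=\|\rho\dot\Theta(s)\|+\|\Theta(s)\|$. Interior gradient estimates give $\int_{-1}^1k^2\le Ce(t)^2$. Since $-\Delta_Yu-m_t^2u=\dot\Theta+m_t\Theta$, we have
\[
\big|q_s(u,f)+(\mu^2-m_t^2)\ip uf\big|\le Ck(s)\|f\|_{H^1}\qquad(f\in H^1_0(S_s)).
\]
By \eqref{gap}, the choice $f=\phi_s$ gives $|\mu-m_t|\le Ck$. The choice $f=u-\ip u{\phi_s}\phi_s$ then gives $q_s(u)=q_s(f)\le Ck^2$. Thus $\eps\le Ck$ on $(-1,1)$, as required.

Together with \eqref{e}, this shows that $\int_{t_0}^Te^2d\tau\approx F(T)$. It remains to bound this integral in terms of $\beta$.

\smallskip
\textbf{Step IV: conclusion.} Fix a large integer $L$. Take $t$ so large that, at unit scale, $a$ is close to $1$ on $[-2L,2L]$. Constants written $C_L$ may depend on $L$, and the others do not. Put
\[
b=\int_{-L-4}^{L+4}\beta\,d\tau,\qquad\Sigma=\sum_{|i|\le L}e(i).
\]
Let $\chi(s)$ be a cutoff equal to $1$ on $[-L-1,L+1]$ and supported in $(-L-2,L+2)$. Let $V_0$ be harmonic in $\Omega'=\Omega_{(-L-3,L+3)}$, with $V_0-\chi\dot u\in H^1_0(\Omega')$.

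We first estimate $V_0$. Solve $\Delta\psi=V_0$ with $\psi\in H^1_0(\Omega')$. Green's formula gives
\[
\int_{\Omega'}V_0^2=\int_{\partial\Omega}\chi\dot u\,\partial_\nu\psi\,dS=\int_{\partial\Omega}\nu_1\zeta\,dS,\qquad\zeta=\chi\nabla u\cdot\nabla\psi .
\]
Local $H^2$ regularity gives $\|\zeta\|_{H^1}\le C_L\|V_0\|_{L^2}$. The function $\int\chi_s\,d\tau(s)$ is Lipschitz and comparable to $1$. Dividing $\zeta$ by it and applying \eqref{dual} for each $s$, we obtain $\|V_0\|_{L^2}\le C_Lb$.

The function $V=\Theta-V_0$ is harmonic and vanishes on $\partial\Omega$ for $|s|<L+1$. Comparing overlapping intervals gives $|m_i-m_{i+1}|\le C(e(i)+e(i+1))$. So for $|i|\le L$, the $L^2$ norm of $\Theta$ on $\Omega_{(i-1,i+1)}$ is at most $CM(i)\Sigma$. Hence
\begin{equation}\label{Vu}
|V/u|\le C\Sigma+C_Lb\qquad\text{on }\Omega_{(-L,L)}.
\end{equation}

We claim that there is $l_0$, independent of $L$, such that for $l_0<l\le L$ the oscillation of $V/u$ over $\Omega_{(-l+l_0,l-l_0)}$ is at most $1-c$ times its oscillation over $\Omega_{(-l,l)}$. To see this, replace $V$ by a linear combination of $V$ and $u$ so that $V/u$ has infimum $0$ and supremum $1$ on the larger slab, and $V\ge u/2$ at $z_{l-2}$. Then $V\ge cu$ on the section $s=l-2$. Let $V_1$ be the bounded harmonic function in $\Omega_{(-l,l-2)}$ that equals $u$ on the left end and $0$ on the rest of the boundary. By the maximum principle, $V\ge c(u-V_1)$ and $V_1\le M(-l)$. Since $N\ge c$, we have
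\[
V_1(s)\le C\frac{M(-l)}{M(s)}\,u(s)\le Ce^{-c(s+l)}u(s)\qquad(-l+2\le s\le l-4).
\]
For large $l_0$ this gives $c/2\le V/u\le1$ on the smaller slab, which proves the claim.

By the claim and \eqref{Vu}, the oscillation of $V/u$ over $\Omega_{(-6,6)}$ is at most $Ce^{-cL}\Sigma+C_Lb$. Since $\Theta=V+V_0$, the same bound holds for $e(0)$. In the original variables this says that
\[
e(t)^2\le CLe^{-2cL}\sum_{|i|\le L}e(t+ia(t))^2+C_L\int_{I_t^{L+4}}\beta^2d\tau .
\]
For large $t$, the maps $t\mapsto t+ia(t)$ change $d\tau$ by a factor between $1/2$ and $2$. Also $e$ and $\beta$ are bounded. Integration gives
\[
\int_{t_0}^Te^2d\tau\le CL^2e^{-2cL}\int_{t_0}^Te^2d\tau+C_L\int_{t_0}^T\beta^2d\tau+C_L .
\]
For large $L$ the first term on the right is absorbed. With Steps II and III, this finishes the proof.
\end{proof}

\noindent\textbf{Remarks.}

1. We read the hypotheses of \cite{Ram} in the way its proof uses them: the rescaled domains are uniformly Lipschitz, their whole sections are close to those of the cylinders $\RR\times D_t$, and $\Omega$ has no other end. Such a domain is a Lipschitz tube with $\sigma\to0$, and $a\mu-\lambda(D_t)^{1/2}\to0$ by Lemma \ref{pert}. So Theorem \ref{lip}(b) contains the theorem of \cite{Ram} on cylinder-like domains, and part (a) adds a rate.

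2. Let $S_t=t^bD$ for large $t$, where $b<1$ and $D$ is any bounded Lipschitz domain. Theorem \ref{lip}(d) applies with $a=t^b$ and $g=Ct^{b-1}$. It gives
\[
u(t,t^bY)=A\,t^{-b(d-2)/2}\exp\Big(\frac{\sqrt{\lambda(D)}}{1-b}\,t^{1-b}\Big)\big(\phi_D(Y)+o(1)\big).
\]
When $D$ is a ball and $b>0$, these are the paraboloids of \cite{BC,Ram}.

3. Let $S_t$ be the ball of radius $1+t^{-2b}\sin(t^{1+b})$, with $b>0$. This is a $C^{1,1}$ tube with $a=1$. The function $\chi_t\nu_1$ on the boundary has $L^2$ norm comparable to $t^{-b}$, $H^1$ norm $O(1)$, and $H^{-1}$ norm $O(t^{-2b})$. By interpolation, $\beta^2\asymp t^{-3b}$. For $b<1/3$ the error in \eqref{log} is therefore of exact order $t^{1-3b}$, so no power saving is possible under the hypotheses of \cite{Ram}. Formula \eqref{exact} holds exactly when $b>1/3$, whereas the sufficient condition in Theorem \ref{lip}(d) requires $b>1/2$.

4. Condition (T2) cannot be omitted. Join two parallel half-cylinders of different radii by a ball. Then (T1) holds and $\delta=0$ for large $t$, but some $u$ grows at the faster rate of the thinner cylinder.

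\section{Cone-like Domains}

\subsection{Notation and definitions}

Let $\Omega\subset\RR^d$ be any unbounded domain, and put $\kappa=(d-2)/2$. Let $\Sigma_r=\{\omega\in\Sph:r\omega\in\Omega\}$, and let $\phi_r$ be its normalized first eigenfunction. The characteristic constant $\alpha(r)\ge0$ is defined by $\alpha(\alpha+d-2)=\lambda(\Sigma_r)$. Write $\Omega_r^k=\Omega\cap\{e^{-k}r<|x|<e^kr\}$.

\begin{definition}
$\Omega$ is a \emph{radial tube} if there is $K\ge2$ such that, for all large $r$, some point $z_r$ with $|z_r|=r$ has the following properties.
\begin{enumerate}
\item $B(z_r,r/K)\subset\Omega$.
\item If $V\in H^1(\Omega^1_r)$ is nonnegative and harmonic and vanishes on $\partial\Omega$ in the Sobolev sense, then $V\le KV(z_r)$ on $r\Sigma_r$.
\end{enumerate}
\emph{Lipschitz} and \emph{$C^{1,1}$} radial tubes are defined by \emph{(1)}, by \emph{(L1)} at the scale $r=|x|$, and by the condition that $r\Sigma_r$ lie in one component of $\Omega_r^{1/2}$.
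\end{definition}

As before, Lipschitz radial tubes satisfy (2). Define
\[
\tilde\delta(r)=\min_v\Big\{\int\frac{|\nabla v|^2}{|x|^{d-2}}\,dx-\bar\alpha(\bar\alpha+d-2)\Big\},\qquad\bar\alpha=\int\frac{\alpha(|x|)v^2}{|x|^d}\,dx .
\]
Here the integrals are over $\Omega^3_r$, and $v$ vanishes on $\partial\Omega$ and satisfies $\int v^2|x|^{-d}dx=1$. Put $\widetilde\EE(R)=\int_{r_0}^R\tilde\delta(r)\,dr/r$.

The class $\LL$ now consists of uniformly Lipschitz domains in $\Sph$, including $\Sph$ itself. The distance from a cone, $\tilde\sigma(r)$, is defined as in \eqref{sand}, using the sections $\Sigma_s$ with $|\log(s/r)|<4$. We define $\tilde\gamma(r)$ as we defined $\gamma$, in the variable $\log(s/r)$, with $\alpha$ in place of $\mu$. Spherical harmonics replace the Fourier transform, and their eigenvalues replace $|\xi|^2$.

\subsection{Theorem for cone-like domains}

\begin{theorem}\label{cone}
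Let $u$ be a positive harmonic function with zero boundary values in a radial tube $\Omega$. Then
\[
\log\frac{\widetilde M(R)}{\widetilde M(r_0)}-\int_{r_0}^R\frac{\alpha(r)}r\,dr\ \approx\ \widetilde\EE(R),
\]
with constants depending only on $d$ and $K$. If $\Omega$ is a Lipschitz radial tube, the following also hold.
\begin{enumerate}
\item[(a)] $\tilde\delta\le C\tilde\sigma$.
\item[(b)] $\log\widetilde M(R)=\int_{r_0}^R\alpha(r)\,dr/r+o(\log R)$ if and only if $\tilde\sigma(r)\to0$ outside a set of logarithmic density zero.
\item[(c)] $\widetilde\EE(\infty)<\infty$ if and only if there is $A\in(0,\infty)$ such that, uniformly in $\omega$,
\[
u(R\omega)=\frac{A}{\sqrt{\alpha(R)+\kappa}}\exp\Big(\int_{r_0}^R\frac{\alpha(r)}r\,dr\Big)\big(\phi_R(\omega)+o(1)\big).
\]
\item[(d)] The formula in \emph{(c)} holds if $\Sigma_r\in\LL$ for large $r$ and the Hausdorff distance between $\Sigma_r$ and $\Sigma_R$ is at most $\int_r^Rg(s)\,ds/s$, where $\int^\infty g(s)^2ds/s<\infty$.
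\item[(e)] $\widetilde\EE(R)\approx\int_{r_0}^R\tilde\gamma(r)^2dr/r$. If $\Omega$ is a $C^{1,1}$ radial tube, then \eqref{coulomb} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $t=\log|x|$. A function $V$ is harmonic exactly when $v=|x|^\kappa V$ solves
\begin{equation}\label{cyl}
\ddot v+\Delta_{\Sph}v-\kappa^2v=0
\end{equation}
on the corresponding part of $\RR\times\Sph$. We apply the arguments of Section 2 to $|x|^\kappa u$, with $a\equiv1$. We replace $\RR^{d-1}$ by $\Sph$, the Laplacian by the operator in \eqref{cyl}, and $\|\nabla_Yf\|^2$ by $\|\nabla_\omega f\|^2+\kappa^2\|f\|^2$. Then $\mu=(\lambda(\Sigma_r)+\kappa^2)^{1/2}=\alpha+\kappa$, and $\delta(t)=\tilde\delta(e^t)$.

The identities in Section 2 used only the weak form of the equation and the fact that $\partial_t$ commutes with the operator. They are therefore unchanged. The Harnack, Carleson, Hopf and regularity estimates transfer to \eqref{cyl}, because after a dilation each annulus is carried to a slab by one fixed smooth map. The maximum principle holds because $\kappa^2\ge0$. Three points need a different justification.
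\begin{itemize}
\item The lower bound $\mu\ge c$ now comes from $\mu\ge\kappa$.
\item $W$ is positive because $W=\kappa h^2+\int_{\Omega\cap\{|x|<e^t\}}|\nabla u|^2$.
\item In Lemma \ref{pert} we use the Green operator of $-\Delta_{\Sph}+\kappa^2$ and the map $\Psi(\omega)=\exp_\omega(CrX(\omega))$.
\end{itemize}
The supremum of $|x|^\kappa u$ over a section is $r^\kappa\widetilde M(r)$. Its factor $r^\kappa$ cancels the contribution of $\kappa$ to $\int\mu\,dt$. Theorems \ref{main}, \ref{lip} and \ref{explicit} thus give every assertion except \eqref{coulomb}.

On $\RR\times\Sph$, the measure $\nu_1\,dS$ of Section 2 becomes $\varsigma=|x|^{-d}(x\cdot\nu)\,dS$. The proof of Theorem \ref{explicit} used $\beta$ only through \eqref{dual}. So for a $C^{1,1}$ radial tube it gives
\[
\widetilde\EE(R)\approx\int_{\log r_0}^{\log R}\|\chi_t\varsigma\|^2_{H^{-1}}\,dt,
\]
the norm being taken on $\RR\times\Sph$.

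The integral $\int\chi_t^2\,dt$ is constant, and $\int\|\chi_t\zeta\|_{H^1}^2dt\asymp\|\zeta\|_{H^1}^2$. By duality, $\int\|\chi_tf\|^2_{H^{-1}}dt\asymp\|f\|^2_{H^{-1}}$. Apply this to the restriction $\varsigma_R$ of $\varsigma$ to $r_0<|x|<R$. Values of $t$ near the two ends contribute a bounded amount, so $\widetilde\EE(R)\approx\|\varsigma_R\|_{H^{-1}}^2$.

Finally, the Green function of \eqref{cyl} on the whole cylinder is a constant multiple of $(|x||y|)^\kappa|x-y|^{2-d}$. Since $\kappa-d=-1-d/2$, the quantity $\|\varsigma_R\|^2_{H^{-1}}$ is comparable to the double integral in \eqref{coulomb}.
\end{proof}

The cone-like domains of \cite{Ram}, read as in Remark 1, satisfy $\tilde\sigma\to0$ and $\alpha\ge c$. Part (b) therefore contains the theorem proved there for them, and supplies its converse.

\end{document}
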